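\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp form of Nelson's theorem]{On the non-triviality of spaces of ultradifferentiable vectors. The sharp form of Nelson's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nelson's theorem says that analytic vectors are dense in every Banach representation of a Lie group. For every connected Lie group we determine all weight sequences $M_p$ that can take the place of $p!$ in this theorem, in both the Roumieu and the Beurling case. The answer detects the step of nilpotency, polynomial growth, and amenability. Nelson's theorem is optimal exactly for the non-amenable groups, while for amenable groups of exponential growth the necessary and sufficient condition is
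$$
\sum_{k=1}^{p}M_k^{-1/k}=O(\log p).
$$
We identify the closure of the space of ultradifferentiable vectors in every unitary representation. We also characterize, on every connected Lie group, the non-triviality of the test function spaces for hyperfunctions and ultrahyperfunctions of fast growth.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to find out how regular the vectors of a Lie group representation can be. For every connected Lie group we characterize the Denjoy--Carleman classes whose vectors are dense in all of its Banach representations. We then use the answer to decide when the group carries non-zero analytic or entire functions with a prescribed fast decay.

Our starting point is a theorem of Debrouwere and Vindas \cite{DV}. Given a weight function $\omega$, they asked for a non-zero analytic function on some horizontal strip that is $O(e^{-\omega(\lambda|\operatorname{Re}z|)})$ for some $\lambda>0$. They showed that one exists exactly when $\omega(t)=O(e^{at})$ for some $a>0$, and they obtained the corresponding result for entire functions. For a log-convex sequence $M_p$, this means that the Gelfand--Shilov space $\mathcal S^{\{p!\}}_{\{M_p\}}$ is non-trivial if and only if
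\begin{equation}\label{eq:DV}
\log p=O(M_p^{1/p}),
\end{equation}
with $o$ in place of $O$ for $\mathcal S^{(p!)}_{(M_p)}$. This is one case of the non-triviality problem of Gelfand and Shilov \cite{GS}. For other cases on Euclidean space, see \cite{Hirschman} and the recent work of Neyt \cite{Neyt}.

After a Fourier transform, \eqref{eq:DV} becomes a statement about representations. Let $\pi$ be a representation of a connected Lie group $G$ on a Banach space $E$. A smooth vector $v$ belongs to $E^{\{M\}}$ (to $E^{(M)}$) if
$$
\|X_1\cdots X_pv\|\le C_hh^pM_p,\qquad X_i\in\g,\ |X_i|\le1,
$$
for some (for all) $h>0$. For $G=\R$ such vectors are produced by convolution with exponentially decreasing functions of class $M_p$, and \eqref{eq:DV} is the condition for $E^{\{M\}}$ to be dense in every Banach representation.

We solve this density problem for all $G$. The basic known result is Nelson's theorem \cite{Nelson} that the space $E^{\{p!\}}$ of analytic vectors is always dense. Goodman introduced the space $E^{(p!)}$ of entire vectors. He showed that it can be trivial for non-compact simple groups and for the $ax+b$ group \cite{Goodman69}, and he constructed entire vectors for nilpotent groups \cite{Goodman71}. Penney \cite{Penney} proved that the entire vectors of a unitary representation are dense exactly when the group modulo the kernel is of type $R$. Gevrey and ultradifferentiable vectors are studied in \cite{GW,terElst,DPV,DHV}, and entire vectors of prescribed order are used in deformation quantization \cite{EHW}. As far as we know, the exact range of weights for which density holds has not been determined for general $G$.

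Put $\mu_p=M_p^{1/p}$. We only assume that $\mu_p$ increases to infinity. Say that $\g$ is of \emph{type $N_s$} if it is the direct sum of a compact semisimple Lie algebra and a nilpotent Lie algebra of step at most $s$; either summand may be zero. Our main result (Theorem \ref{main}) asserts that $E^{\{M\}}$ is dense in every Banach representation of $G$ if and only if the condition in the following table holds.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
G&\text{condition}&\text{example}\\ \hline
\text{compact}&\text{none}&SU(2)\\
\text{non-compact, of type }N_1&\log p=O(\mu_p)&\R^d\\
\text{of type }N_s\text{ but not }N_{s-1},\ s\ge2&p^{1-1/s}=O(\mu_p)&\text{Heisenberg}\\
\text{polynomial growth, of no type }N_s&p/\log p=O(\mu_p)&\R^2\rtimes SO(2)\\
\text{amenable, exponential growth}&\sum_{k\le p}1/\mu_k=O(\log p)&ax+b\\
\text{non-amenable}&p=O(\mu_p)&SL_2(\R)
\end{array}
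$$
For $E^{(M)}$ one replaces $O$ by $o$. For unitary representations the table is the same, except that no condition is needed in the second line.

The theorem of Debrouwere and Vindas is the second line for $G=\R$, and Nelson's theorem is the sufficiency in the last line. The condition in the fifth line is a quantitative form of the Denjoy--Carleman condition. It rules out the class of entire vectors, but it allows $\mu_p$ to drop to $p/\log p$ infinitely often. Thus Nelson's theorem can be improved for $G$ if and only if $G$ is amenable. We also treat each unitary representation separately: the closure of the vectors of class $M$ is the space of fixed vectors of a normal subgroup that depends only on $G$ and $M$ (Theorem \ref{closure}). Penney's theorem corresponds to the Beurling class $(p!)$.

Our second aim is to extend the result of \cite{DV} in its original form. Let $G$ be non-compact and $\omega(t)\ge t$. We define spaces $\mathcal A_{\{\omega\}}(G)$ and $\mathcal U_{(\omega)}(G)$ which for $G=\R$ are the test function spaces for the hyperfunctions and ultrahyperfunctions of fast growth. The first is non-trivial if and only if $\omega(t)=O(e^{at})$ for some $a>0$. The second is non-trivial if and only if this holds for all $a>0$ and $G$ has polynomial growth (Theorem \ref{decay}).

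Sections \ref{s:weights} and \ref{s:line} contain the facts on weight sequences and on functions of one variable that we need. In Section \ref{s:vectors} we fix notation and recall some structure theory. Necessity is proved in Section \ref{s:lower}, by restricting a unitary representation to small subgroups. Sufficiency is proved in Section \ref{s:constr}. There we first construct entire vectors of finite order for the commutator subgroup, and then average them over the abelian quotient against a function whose decay is, in general, doubly exponential. The density theorems follow in Section \ref{s:density}. Section \ref{s:decay} deals with analytic functions of rapid decay on $G$.

\section{Weight sequences}\label{s:weights}

This section collects the conditions on sequences that occur in our results. By a \emph{weight sequence} we mean a sequence $M=(M_p)_{p\ge0}$ of positive numbers with $M_0=1$ such that $\mu_p=M_p^{1/p}$, $p\ge1$, is non-decreasing and unbounded. Every log-convex sequence with $M_0=1$ and $M_p/M_{p-1}\to\infty$ is a weight sequence. Note that $M_pM_q\le M_{p+q}$ and $\mu_1\cdots\mu_p\le M_p$.

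The following conditions make sense for any positive non-decreasing sequence $(\mu_p)$:
\begin{itemize}
\item[(Ab)] $\log p=O(\mu_p)$,
\item[(Nil)$_s$] $p^{1-1/s}=O(\mu_p)$, where $s\ge1$ is an integer,
\item[(Pol)] $p/\log p=O(\mu_p)$,
\item[(Am)] $\sum_{k=1}^p1/\mu_k=O(\log p)$,
\item[(An)] $p=O(\mu_p)$.
\end{itemize}
A condition holds \emph{strictly} if it holds with $o$ in place of $O$. Every weight sequence satisfies (Nil)$_1$ strictly. Since $p/\mu_p\le\sum_{k\le p}1/\mu_k$, we have
$$
\text{(An)}\Rightarrow\text{(Am)}\Rightarrow\text{(Pol)}\Rightarrow\text{(Nil)}_s.
$$
For log-convex $M$, Carleman's inequality shows that (Am) is equivalent to $\sum_{k\le p}M_{k-1}/M_k=O(\log p)$.

\begin{example}\label{example}
Let $p_j=2^{2^j}$, $j\ge2$. Put $m_k=p_j/\log p_j$ if $p_j/\log p_j\le k\le p_j$, and $m_k=k$ for all other $k\ge1$. The sequence $m_k$ is non-decreasing, and the $j$th block contributes at most $\log p_j=2^j\log2$ to $\sum1/m_k$. Hence $M_p=m_1\cdots m_p$ is log-convex and satisfies (Am). It does not satisfy (An), because $\mu_{p_j}\le p_j/\log p_j$.
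\end{example}

The next lemma will reduce the Beurling case to the Roumieu case.

\begin{lemma}\label{strict}
If a weight sequence $M$ satisfies one of the above conditions strictly, then there is a weight sequence $M'$ that satisfies the same condition and has $\mu'_p=o(\mu_p)$.
\end{lemma}

\begin{proof}
Each condition other than (Am) can be written as $\theta_p=O(\mu_p)$ with $\theta_p$ positive and non-decreasing, and then $\mu_p'=(\theta_p\mu_p)^{1/2}$ will do.

For (Am), let $\ell(p)=\sum_{k\le p}1/\mu_k$ and $\varepsilon_p=\sup_{q\ge p}\ell(q)/\log(q+1)$, so that $\varepsilon_p$ decreases to $0$. Define
$$
r_1=1/\varepsilon_1,\qquad r_p=\min\{1/\varepsilon_p,\ r_{p-1}(\mu_p/\mu_{p-1})^{1/2}\}.
$$
This sequence is non-decreasing. It is unbounded, because either $r_p=1/\varepsilon_p$ infinitely often or $r_p/\mu_p^{1/2}$ is eventually constant. Put $\mu'_p=\mu_p/r_p$. Then $\mu'_p/\mu'_{p-1}\ge(\mu_p/\mu_{p-1})^{1/2}$ and $\sum_{k\le p}1/\mu'_k\le r_p\ell(p)\le\log(p+1)$.
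\end{proof}

From now on $C$ and $c$ denote positive constants that may change from line to line. They never depend on the order of a derivative or on the point at which a function is evaluated.

\section{Functions of rapid decay on the real line}\label{s:line}

We need one restriction on the decay of a function with given bounds for its derivatives, and three examples. The restriction is a version of an inequality of Bang \cite{Bang}. We include a short proof.

\begin{lemma}\label{bang}
Let $(\alpha_p)$ and $(t_p)$ be positive non-decreasing sequences. Suppose that $f\in C^\infty(\R)$ is not identically zero and that, for all $p\ge1$,
$$
\sup_{t\in\R}|f^{(p)}(t)|\le\alpha_p^p,\qquad \sup_{t\ge t_p}|f(t)|\le e^{-4p}.
$$
Then $\sum_{k\le p}1/\alpha_k=O(t_p)$.
\end{lemma}

\begin{proof}
Set $F(t)=\sup_{x\ge t}|f(x)|$. Let $q\ge1$ and $\delta=1/(30\alpha_q)$. For $t-q\delta\le x\le t$, Lagrange interpolation at the nodes $t+k\delta$, $0\le k<q$, gives
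$$
|f(x)|\le F(t)\sum_{k=0}^{q-1}\frac{(2q)^{q-1}}{k!\,(q-1-k)!}+\frac{(2q\delta\alpha_q)^q}{q!}\le\frac{(4e)^q}{4}F(t)+5^{-q}.
$$
As $4e^{-3}<1/5$, it follows that
\begin{equation}\label{eq:step}
F(t)\le e^{-4q}\quad\Longrightarrow\quad F\Big(t-\frac{q}{30\alpha_q}\Big)\le e^{-q}.
\end{equation}
Choose $x_0$ and $j_0$ with $|f(x_0)|>\exp(-4^{j_0})$. Let $4^J\le p<4^{J+1}$ with $J\ge j_0$. Starting from $F(t_p)\le\exp(-4^{J+1})$, we apply \eqref{eq:step} with $q=4^J,4^{J-1},\dots,4^{j_0}$. We arrive at a point where $F<|f(x_0)|$, and this point must lie to the right of $x_0$. Therefore
\[
\sum_{k=4^{j_0}}^p\frac1{\alpha_k}\le3\sum_{j=j_0}^J\frac{4^j}{\alpha_{4^j}}\le90(t_p-x_0).\qedhere
\]
\end{proof}

The main point of the next lemma is $(iii)$. Its proof uses the classical infinite convolution of box functions \cite[Thm.\ 1.3.5]{Hormander} in a range where the sum of the widths may diverge. Related infinite products are used in \cite{Neyt}.

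\begin{lemma}\label{kernels}
Let $M$ be a weight sequence, and assume one of the following:
\begin{itemize}
\item[$(i)$] $M$ satisfies \textup{(Ab)} and $\omega(t)=t$;
\item[$(ii)$] $M$ satisfies \textup{(Pol)} and $\omega(t)=t^{2m}$, where $m$ is a positive integer;
\item[$(iii)$] $M$ satisfies \textup{(Am)} and $\omega(t)=e^t$.
\end{itemize}
Then there is $\varphi\in C^\infty(\R)$ with $\int\varphi=1$ and
$$
|\varphi^{(j)}(t)|\le C^{j+1}M_je^{-\omega(c|t|)},\qquad t\in\R,\ j\ge0.
$$
\end{lemma}

\begin{proof}
$(i)$ Take $\widehat\varphi(\xi)=\exp(1-\cosh\xi)$. Moving the inversion integral to $\operatorname{Im}\xi=\pm1$, we obtain
$$
|\varphi^{(j)}(t)|\le Ce^{-|t|}\int_\R(1+|\xi|)^je^{-c\cosh\xi}\,d\xi .
$$
It remains to use the inequality $x^j\le(2\log(j+2))^j\exp(2e^{x/2})$, $x\ge0$.

$(ii)$ Take a multiple of $\exp(-t^{2m})$. Cauchy's inequality on a circle of radius $j^{1/(2m)}$ gives $|\varphi^{(j)}(t)|\le C^{j+1}j^{j(1-1/(2m))}\exp(-ct^{2m})$, and $j^{1-1/(2m)}=O(\mu_j)$.

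$(iii)$ Let $\sum_{k\le n}1/\mu_k\le A\log n$ for $n\ge2$. Then $1/\mu_n\le A(\log n)/n$, so that $\sum_{k>n}\mu_k^{-2}\le Cn^{-1/2}$. Let $U_0,U_1,\dots$ be independent and uniformly distributed on $[-1,1]$. The series $U_0+\sum_{k\ge1}U_k/\mu_k$ converges almost surely, and we let $\varphi$ be the density of its sum.

The density of $U_k/\mu_k$ has derivative $\frac12\mu_k(\delta_{-1/\mu_k}-\delta_{1/\mu_k})$. Differentiating once each of the convolution factors with $1\le k\le j$, we find that the distribution $\varphi^{(j)}$ is a function and that, almost everywhere,
$$
|\varphi^{(j)}(t)|\le\mu_1\cdots\mu_j\,\mathbb P(|S_j-t|\le1),\qquad S_j=\sum_{1\le k\le j}\frac{\epsilon_k}{\mu_k}+\sum_{k>j}\frac{U_k}{\mu_k}.
$$
Here the $\epsilon_k$ are independent random signs. In particular $\varphi$ is smooth. The terms of $S_j$ are independent and centered, and the $k$th one is bounded by $1/\mu_k$. Hoeffding's inequality for the terms with $k>n$ gives, uniformly in $j$,
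$$
\mathbb P(|S_j|\ge A\log n+1)\le2\exp\Big(-\frac1{2\sum_{k>n}\mu_k^{-2}}\Big)\le2e^{-c\sqrt n}.
$$
For large $|t|$ we take $n=\lfloor e^{(|t|-2)/A}\rfloor$, and the required bound follows.
\end{proof}

For $\varepsilon>0$ and $t\in\R^r$, write $|t|=\max|t_i|$ and $\phi_\varepsilon(t)=\varepsilon^{-r}\prod_i\varphi(t_i/\varepsilon)$. If $\varphi$ is as in Lemma \ref{kernels}, then
\begin{equation}\label{eq:phi}
|\partial^\alpha\phi_\varepsilon(t)|\le C_\varepsilon^{|\alpha|+1}M_{|\alpha|}\,e^{-\omega(c|t|/\varepsilon)},
\end{equation}
with $c$ independent of $\varepsilon$.

\section{Spaces of ultradifferentiable vectors}\label{s:vectors}

We now set up our framework. Throughout, $G$ is a connected Lie group. We fix a Euclidean norm on its Lie algebra $\g$ and extend it to a Hermitian norm on $\g_\C$. We write $G_\C$ for the simply connected complex Lie group with Lie algebra $\g_\C$. If $H$ is a connected Lie group whose Lie algebra lies in $\g_\C$, then $|g|_H$ is the infimum of $\int|\gamma^{-1}\dot\gamma|$ over all paths $\gamma$ in $H$ from $e$ to $g$. This is the distance to $e$ in a complete left-invariant Riemannian metric.

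Representations $(\pi,E)$ act strongly continuously on complex Banach spaces. They satisfy $\|\pi(g)\|\le Ce^{C|g|_G}$. We write $Xv$ for $d\pi(X)v$. For a smooth vector $v$, set
$$
\rho_p(v)=\sup\{\|X_1\cdots X_pv\|:X_i\in\g,\ |X_i|\le1\},\qquad \nu_p(v)=\max_{1\le k\le p}\rho_k(v)^{1/k}.
$$
Since $\mu_p$ increases to infinity, the spaces from the introduction are
$$
E^{\{M\}}=\{v:\nu_p(v)=O(\mu_p)\},\qquad E^{(M)}=\{v:\nu_p(v)=o(\mu_p)\}.
$$
Consequently, if $v\in E^{\{M\}}$ ($v\in E^{(M)}$) and the sequence $\nu_p(v)$ satisfies one of the conditions of Section \ref{s:weights}, then $M$ satisfies that condition (strictly). Both spaces are $G$-invariant, because $\rho_p(\pi(g)v)\le\|\pi(g)\|\,\|\Ad g^{-1}\|^p\rho_p(v)$. They do not change when $\pi$ is lifted to the universal cover of $G$, or regarded as a representation of a quotient through which it factors. Nelson's theorem \cite{Nelson} states that $E^{\{p!\}}$ is dense in $E$.

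Given $X_1,\dots,X_p$ in the unit ball of $\g$, put $g(z)=e^{z_1X_1}\cdots e^{z_pX_p}$. Then $X_1\cdots X_pv$ is the value of $\partial_{z_1}\cdots\partial_{z_p}\pi(g(z))v$ at $z=0$. If $F:G_\C\to E$ is holomorphic and $\partial_S=\prod_{i\in S}\partial_{z_i}$ with $S\subset\{1,\dots,p\}$, Cauchy's inequality gives
\begin{equation}\label{eq:cauchy}
\big\|\partial_SF(g(z))|_{z=0}\big\|\le\delta^{-|S|}\sup\{\|F(g)\|:|g|_{G_\C}\le p\delta\},\qquad\delta>0.
\end{equation}

We use the structure theory in \cite[Chap.\ 3]{Varadarajan}. Let $\g=\rr\rtimes\kk$ be a Levi decomposition, with radical $\rr$. Then $\n=[\g,\rr]$ is a nilpotent ideal and $[\g,\g]=\n\rtimes\kk$. Connected normal Lie subgroups of a simply connected group are closed and simply connected, and the quotients are simply connected. The terms of a lower central series are written $\n=\n^1\supset\n^2\supset\cdots$.

We call $\g$ \emph{amenable} if $\kk$ is compact. This is equivalent to the amenability of $G$ \cite{Furstenberg}. If $\g$ is not amenable, it contains a copy of $\mathfrak{sl}_2(\R)$. The algebra $\g$ is of \emph{type $R$} if every $\ad X$, $X\in\g$, has purely imaginary spectrum. In this case $G$ has polynomial growth, and otherwise $G$ has exponential growth \cite{Guivarch,Jenkins}. Thus we have the increasing chain of classes
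$$
\text{type }N_1\subset\text{type }N_2\subset\dots\subset\text{type }R\subset\text{amenable}\subset\text{all Lie algebras}.
$$
We attach to them the conditions (Nil)$_1$, (Nil)$_2$, \dots, (Pol), (Am), (An), in this order. A weight sequence is \emph{(strictly) admissible for $\g$} if it satisfies (strictly) the condition attached to the first class that contains $\g$.

\section{Lower bounds in unitary representations}\label{s:lower}

In this section we show that admissibility is necessary for density. Here $(\pi,\HH)$ is a unitary representation, $v$ is a smooth unit vector, and $\nu_p=\nu_p(v)$. For $Z\in\g_\C$ and smooth $u,u'$ we have $\langle Zu,u'\rangle=-\langle u,\bar Zu'\rangle$.

We begin with a form of the familiar argument with raising operators that does not require eigenvectors.

\begin{lemma}\label{ladder}
Let $Z\in\g_\C$ and $T=[Z,\bar Z]$, and suppose that $[T,Z]=\kappa Z$ with $\kappa\ge0$. Assume that $Zv$ and $\bar Zv$ are not both zero. Then, possibly after replacing $Z$ by $\bar Z$, we have for all $q\ge1$
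$$
\|Z^qv\|\ge c^q\quad\text{if }\kappa=0,\qquad\|Z^qv\|\ge c^qq!\quad\text{if }\kappa>0.
$$
\end{lemma}

\begin{proof}
Since $iT\in\g$, the element $T$ acts as a self-adjoint operator. For smooth $u,u'$ and bounded Borel functions $\chi$ we have
\begin{equation}\label{eq:shift}
\langle\chi(T)Zu,u'\rangle=-\langle\chi(T+\kappa)u,\bar Zu'\rangle .
\end{equation}
Indeed, both sides are integrals of $\chi$ against finite measures, and they agree for $\chi(x)=e^{itx}$ because $e^{itT}Ze^{-itT}=e^{it\kappa}Z$.

Let $P_q$ be the spectral projection of $T$ for $[q\kappa,\infty)$, and put $a_q=\|P_qZ^qv\|^2$. Let $u=Z^qv$. From \eqref{eq:shift} and $\bar ZZ=Z\bar Z-T$ we get
\begin{equation}\label{eq:ladder}
a_{q+1}=-\langle P_qu,\bar ZZu\rangle=\|P_{q-1}\bar Zu\|^2+\langle P_qu,Tu\rangle\ge\|P_{q-1}\bar Zu\|^2+q\kappa a_q .
\end{equation}
For $q\ge1$ we also have
\begin{equation}\label{eq:CS}
a_q=-\langle P_{q-1}Z^{q-1}v,\bar Zu\rangle\le a_{q-1}^{1/2}\|P_{q-1}\bar Zu\| .
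\end{equation}

The pair $(\bar Z,-T)$ satisfies the same hypotheses as $(Z,T)$. Let $a_q'$ be the corresponding numbers, and suppose that $a_1=a_1'=0$. Then $1_{[-\kappa,\infty)}(T)\bar Zv=0$ by \eqref{eq:ladder} with $q=0$, and $1_{(-\infty,-\kappa]}(T)\bar Zv=0$ by the definition of $a_1'$. So $\bar Zv=0$, and by symmetry $Zv=0$, which is excluded.

We may therefore assume that $a_1>0$. By \eqref{eq:ladder} and \eqref{eq:CS}, all $a_q$ are then positive and $a_{q+1}/a_q\ge a_q/a_{q-1}+q\kappa$. Hence $a_{q+1}/a_q\ge a_1/a_0+\kappa q(q+1)/2$. The lemma follows, as $\|Z^qv\|^2\ge a_q$.
\end{proof}

The next lemma is responsible for the Denjoy--Carleman sum in our table.

\begin{lemma}\label{dilation}
Suppose that $\g$ is not of type $R$. Then there are $X\in\g$ and commuting $Y_1,Y_2\in\g$ such that $Z=Y_1+iY_2\ne0$ and $[X,Z]=\lambda Z$ with $\operatorname{Re}\lambda=1$. If $Y_1v$ and $Y_2v$ are not both zero, then $(\nu_p)$ satisfies \textup{(Am)}.
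\end{lemma}

\begin{proof}
There is $X\in\g$ such that the largest real part of an eigenvalue of $\ad X$ is $1$. Let $Z$ be an eigenvector for such an eigenvalue $\lambda$. Then $[Z,\bar Z]=0$, since otherwise $2$ would be an eigenvalue. Thus $Y_1$ and $Y_2$ commute.

Let $P$ be the joint spectral projection of $(-iY_1,-iY_2)$ for the set $\{\xi\in\R^2:\xi_1^2+\xi_2^2\ge b^2\}$, where $b>0$ is so small that $Pv\ne0$. Then $\|Pu\|\le b^{-p}\|Z^pu\|$ for all smooth $u$. Consider
$$
f(t)=\langle\pi(e^{tX})v,Pv\rangle .
$$
We have $f(0)\neq0$, $|f^{(p)}|\le(|X|\nu_p)^p$, and
$$
|f(t)|\le b^{-p}\|Z^p\pi(e^{tX})v\|=b^{-p}e^{-pt}\|Z^pv\|\le(C\nu_pe^{-t})^p .
$$
Lemma \ref{bang} gives $\sum_{k\le q}1/\nu_k\le C(1+\log^+\nu_q)$ for all $q\ge1$. Given $p$, let $q\le p$ be the largest index with $\nu_q\le q$, and let $q=0$ if there is none. Then
\[
\sum_{k\le p}\frac1{\nu_k}\le\sum_{k\le q}\frac1{\nu_k}+\sum_{q<k\le p}\frac1k\le C(1+\log p).\qedhere
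\]
\end{proof}

\begin{proposition}\label{necessity}
Suppose that $d\pi$ is injective on $\g$. If $\HH^{\{M\}}$ ($\HH^{(M)}$) is dense in $\HH$, then $M$ is admissible (strictly admissible) for $\g$.
\end{proposition}

\begin{proof}
There is nothing to prove if $\g$ is of type $N_1$. For each non-zero $Y\in\g$, the dense space in question contains a unit vector $v$ with $Yv\ne0$, because $\exp(\R Y)$ does not act trivially. So it is enough to find $Y\ne0$ such that $Yv\ne0$ forces $(\nu_p)$ to satisfy the condition attached to $\g$.

\emph{Case 1: $\g$ is not amenable.} Then $\g$ contains a copy of $\mathfrak{sl}_2(\R)\cong\mathfrak{su}(1,1)$. In $\mathfrak{su}(1,1)_\C$, the conjugate of $Z=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ is $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, so Lemma \ref{ladder} applies with $\kappa=2$. We take $Y=Z+\bar Z$ and obtain $\rho_p(v)\ge c^pp!$, which gives (An).

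\emph{Case 2: $\g$ is amenable but not of type $R$.} This is covered by Lemma \ref{dilation}.

\emph{Case 3: $\g$ is of type $R$ but of no type $N_s$.} Suppose that every $\ad X$, $X\in\g$, were nilpotent on $\n=[\g,\rr]$, and hence on $\rr$. By Engel's theorem, $\rr$ would be nilpotent and the semisimple algebra $\kk$ would act trivially on $\rr$. Then $\g$ would be of some type $N_s$.

So some $\ad X$ has a non-zero eigenvalue on $\n_\C$. Let $j$ be maximal such that this $\ad X$ has a non-zero eigenvalue $\lambda$ on $\n^j_\C$. Let $Z\in\n^j_\C$ be an eigenvector, scaled so that $Y=Z+\bar Z\neq0$. The element $[[Z,\bar Z],Z]$ lies in $\n_\C^{j+1}$, and $\ad X$ multiplies it by $2\lambda+\bar\lambda\ne0$. It therefore vanishes. By Lemma \ref{ladder} with $\kappa=0$, we may assume that $\|Z^qv\|\ge c^q$.

In the enveloping algebra we have $(\ad X)^{p-q}(Z^q)=(q\lambda)^{p-q}Z^q$ for $1\le q\le p$. The left side is a signed sum of $2^{p-q}$ words of length $p$ in $X$ and $Z$. Thus $(q|\lambda|)^{p-q}c^q\le C^p\rho_p(v)$, and so $\nu_p\ge c\,q^{1-q/p}$. For large $p$ and $q=\lceil p/\log p\rceil$ we have $q^{q/p}\le e^2$. This gives (Pol).

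\emph{Case 4: $\g$ is of type $N_s$ but not $N_{s-1}$, $s\ge2$.} Choose unit vectors $X_1,\dots,X_s$ in the nilpotent summand with $Y=[X_1,[X_2,\dots[X_{s-1},X_s]\dots]]\ne0$. By the Campbell--Hausdorff formula, the corresponding iterated group commutator of $e^{tX_1},\dots,e^{tX_s}$ equals $\exp(t^sY)$. It is a product of a fixed number $L$ of factors $e^{\pm tX_i}$. We apply it to $v$ and differentiate $sq$ times at $t=0$ to get
$$
\frac{(sq)!}{q!}\|Y^qv\|\le L^{sq}\rho_{sq}(v).
$$
Here $(sq)!/q!\ge q^{(s-1)q}$, and $\|Y^qv\|\ge\|Yv\|^q$ by the spectral theorem. Hence $\nu_{sq}\ge c\,q^{1-1/s}$. As $\nu_p$ is non-decreasing, (Nil)$_s$ follows.
\end{proof}

\section{Construction of ultradifferentiable vectors}\label{s:constr}

We turn to sufficiency. In this section $G$ is simply connected and $(\pi,E)$ is an arbitrary Banach representation.

\subsection{Nilpotent groups and their compact extensions}
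As in Goodman's work \cite{Goodman71,Goodman76}, we smooth with entire functions in exponential coordinates. The order of the function is adapted to each coordinate. We rely on the following result of Gelfand and Shilov \cite[Chap.\ IV, \S8]{GS}. If either $\theta=\theta'>1$, or $\theta=2/3$ and $\theta'=1$, there is a non-zero entire function with
\begin{equation}\label{eq:GS}
|\varphi(\xi+i\eta)|\le C\exp(-c|\xi|^\theta+C|\eta|^{\theta'}).
\end{equation}
After multiplying $\varphi(\zeta)$ by $\overline{\varphi(\bar\zeta)}$ and by a constant, we may assume that $\int_\R\varphi=1$.

\begin{lemma}\label{nilpotent}
Let $s\ge2$ and $H=N\rtimes K$, where $N$ is simply connected and nilpotent of step at most $s$, and $K$ is simply connected and compact. Every Banach representation $\pi$ of $H$ has a dense set of vectors $u$ whose orbit maps extend holomorphically to $H_\C=N_\C\rtimes K_\C$ with
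\begin{equation}\label{eq:order}
\|\pi(yk)u\|\le C\exp\big(C|y|_{N_\C}^s+C|k|_{K_\C}\big),\qquad y\in N_\C,\ k\in K_\C .
\end{equation}
\end{lemma}

\begin{proof}
We identify $N$ and $N_\C$ with their Lie algebras $\n$ and $\n_\C$ through the exponential map. Choose a basis $(e_i)$ of $\n$ and integers $1\le w_i\le s$ such that each $\n^j$ is spanned by the $e_i$ with $w_i\ge j$. Put $\langle y\rangle=\max_i|y_i|^{1/w_i}$. By a theorem of Guivarc'h \cite{Guivarch} (see also \cite{Breuillard}), $1+\langle x\rangle$ is comparable to $1+|x|_N$ on $N$, and $1+\langle y\rangle$ is comparable to $1+|y|_{N_\C}$ on $N_\C$.

The Campbell--Hausdorff formula gives $(yx)_i=x_i+Q_i(y,x)$, where $Q_i$ is a combination of monomials $y^\alpha x^\beta$ with $\alpha\ne0$ and $\sum_jw_j(\alpha_j+\beta_j)\le w_i$. In particular, $Q_i$ involves only the coordinates $x_j$ with $w_j<s$. Let $x'$ denote this part of $x$. Each monomial is bounded by $(1+\langle y\rangle)^{w_i-b}\langle x'\rangle^b$ for some $0\le b<w_i$. By Young's inequality, for every $\eta>0$,
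\begin{equation}\label{eq:young}
|Q_i(y,x)|^{s/w_i}\le\eta\langle x'\rangle^s+C_\eta(1+\langle y\rangle)^s .
\end{equation}

Put $\theta_i=s/w_i$ if $w_i<s$, and $\theta_i=2/3$ if $w_i=s$. Choose $\varphi_i$ with integral $1$ that satisfies \eqref{eq:GS} for $\theta=\theta_i$ and $\theta'=s/w_i$. For $0<\varepsilon\le1$ set $\Phi_\varepsilon(x)=\prod_i\varepsilon^{-1}\varphi_i(x_i/\varepsilon)$. For $x\in N$ and $y\in N_\C$ we have, with constants depending on $\varepsilon$,
$$
|\Phi_\varepsilon(yx)|\le C\exp\Big(-c\sum_i|x_i|^{\theta_i}+C\sum_i|Q_i(y,x)|^{s/w_i}\Big).
$$
The sum $\sum_i|x_i|^{\theta_i}$ is at least $\langle x'\rangle^s$. It is also at least $\langle x\rangle^{4/3}-1$, because $w_i\theta_i\ge4/3$ for all $i$. So \eqref{eq:young} with a small $\eta$ yields
\begin{equation}\label{eq:Phi}
|\Phi_\varepsilon(yx)|\le C\exp\big(C\langle y\rangle^s-c\langle x\rangle^{4/3}\big).
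\end{equation}

Given $v_0\in E$, let $u_0=\int_N\Phi_\varepsilon(x)\pi(x)v_0\,dx$. Since $\|\pi(x)\|\le Ce^{C\langle x\rangle}$, dominated convergence shows that $u_0=\int\Phi_1(x)\pi(\varepsilon x)v_0\,dx$ tends to $v_0$ as $\varepsilon\to0$. Lebesgue measure is a Haar measure on $N$, so
$$
\pi(y)u_0=\int_N\Phi_\varepsilon(y^{-1}x)\pi(x)v_0\,dx,\qquad y\in N .
$$
By \eqref{eq:Phi}, the right side is holomorphic in $y\in N_\C$ and bounded by $C\exp(C|y|^s_{N_\C})$.

Finally, by the Peter--Weyl theorem, $u_0$ is a limit of vectors $u=\int_K\psi(l)\pi(l)u_0\,dl$, where $\psi$ is a matrix coefficient of a finite dimensional representation of $K$. For such $u$,
$$
\pi(yk)u=\int_K\psi(k^{-1}l)\,\pi(l)\,\pi(l^{-1}yl)u_0\,dl .
$$
The right side is holomorphic in $(y,k)\in N_\C\times K_\C$. Uniformly in $l\in K$ we have $|\psi(k^{-1}l)|\le C\exp(C|k|_{K_\C})$ and $|l^{-1}yl|_{N_\C}\le C|y|_{N_\C}$. This proves \eqref{eq:order}.
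\end{proof}

\begin{proposition}\label{suffN}
The space $E^{\{M\}}$ is dense in $E$ in each of the following cases:
\begin{itemize}
\item[$(i)$] $\g$ is of type $N_s$, $s\ge2$, and $M$ satisfies \textup{(Nil)}$_s$;
\item[$(ii)$] $\g$ is of type $N_1$ and $M$ satisfies \textup{(Ab)};
\item[$(iii)$] $\g$ is of type $N_1$ and $\pi$ is unitary.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ Here $G=N\times K$, and both projections of $G_\C$ are Lipschitz. Thus the vectors from Lemma \ref{nilpotent} satisfy $\|\pi(g)u\|\le C\exp(C|g|_{G_\C}^s)$ on $G_\C$. By \eqref{eq:cauchy} with $\delta=p^{1/s-1}$, we get $\nu_p(u)=O(p^{1-1/s})$.

$(ii)$ and $(iii)$ Now $G=\R^r\times K$, and the $K$-finite vectors are dense. For such a vector $u$, let $v=\int\phi_\varepsilon(t)\pi(t)u\,dt$. Since $\R^r$ is central and $u$ lies in a finite dimensional $K$-invariant subspace,
$$
\rho_p(v)\le C^{p+1}\max_{|\alpha|\le p}\int|\partial^\alpha\phi_\varepsilon(t)|\,\|\pi(t)\|\,dt .
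$$
In case $(ii)$ we build $\phi_\varepsilon$ from Lemma \ref{kernels}$(i)$. By \eqref{eq:phi}, $v\in E^{\{M\}}$ for small $\varepsilon$. In case $(iii)$ we use instead a function $\varphi$ with $\widehat\varphi\in C_c^\infty(\R)$ and $\int\varphi=1$. Bernstein's inequality then gives $\rho_p(v)\le C^{p+1}$. In both cases $v\to u$ as $\varepsilon\to0$.
\end{proof}

\subsection{Amenable groups}
Let $\g$ be amenable, so that $G=R\rtimes K$ with $K$ compact, and $G\subset G_\C=R_\C\rtimes K_\C$. Let $N$ be the subgroup with Lie algebra $\n=[\g,\rr]$, and let $H=N\rtimes K$ be the commutator subgroup. In this subsection $|g|$ stands for $|g|_{G_\C}$.

Choose $Y_1,\dots,Y_r\in\rr$ that form a basis of $\g$ modulo $[\g,\g]$, and put
$$
\sigma(\zeta)=e^{\zeta_1Y_1}\cdots e^{\zeta_rY_r},\qquad\zeta\in\C^r .
$$
Let $\tau:G_\C\to\C^r$ be the homomorphism with kernel $H_\C$ such that $\tau(\sigma(\zeta))=\zeta$, and let $k:G_\C\to K_\C$ be the projection. For $g\in G_\C$ and $t\in\R^r$, the element $\sigma(t)^{-1}g\,\sigma(t-\tau(g))$ lies in $H_\C$ and projects to $k(g)$. We can thus write
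\begin{equation}\label{eq:cocycle}
g\,\sigma(t-\tau(g))=\sigma(t)\,y(g,t)\,k(g),\qquad y(g,t)\in N_\C .
\end{equation}
The map $y$ is holomorphic in $g$, and all the factors lie in $G$ if $g$ does. We estimate $y$ in terms of
$$
b(t)=\prod_{j=1}^r\ \sup_{-|t|\le x\le|t|}\|e^{x\ad Y_j}\| .
$$
We always have $1\le b(t)\le e^{C|t|}$. If $\g$ is of type $R$, the Jordan form of $\ad Y_j$ shows that $b$ has polynomial growth.

\begin{lemma}\label{cocycle}
We have $|y(g,t)|_{N_\C}\le Cb(t)e^{C|g|}$ for all $g\in G_\C$ and $t\in\R^r$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a path of length $|g|$ from $e$ to $g$. Along it, write $\zeta=t-\tau(\gamma)$, $k=k(\gamma)$ and $y=y(\gamma,t)=\sigma(t)^{-1}\gamma\,\sigma(\zeta)k^{-1}$. Then $y$ is a path in $N_\C$ from $e$ to $y(g,t)$, and
$$
y^{-1}\dot y=\Ad(k)\Big(\Ad(\sigma(\zeta))^{-1}(\gamma^{-1}\dot\gamma)+\sum_j\dot\zeta_j\,\sigma(\zeta)^{-1}\partial_j\sigma(\zeta)-k^{-1}\dot k\Big).
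$$
As $\tau$ and $k$ are homomorphisms, $|\dot\zeta|+|k^{-1}\dot k|\le C|\gamma^{-1}\dot\gamma|$. Hence $|\zeta-t|\le C|g|$ and $\|\Ad(k)\|\le e^{C|g|}$.

The operator $\Ad(\sigma(\zeta))^{-1}$ is the product of the operators $e^{-\zeta_i\ad Y_i}=e^{-t_i\ad Y_i}e^{(t_i-\zeta_i)\ad Y_i}$, and $\sigma(\zeta)^{-1}\partial_j\sigma(\zeta)$ is obtained by applying those with $i>j$ to $Y_j$. Both are therefore bounded by $Cb(t)e^{C|g|}$. It follows that $|y^{-1}\dot y|\le Cb(t)e^{C|g|}|\gamma^{-1}\dot\gamma|$, and it remains to integrate.
\end{proof}

\begin{proposition}\label{suffA}
The space $E^{\{M\}}$ is dense in $E$ if $\g$ is of type $R$ and $M$ satisfies \textup{(Pol)}, and also if $\g$ is amenable and $M$ satisfies \textup{(Am)}.
\end{proposition}

\begin{proof}
Fix $s\ge2$ not smaller than the step of $N$. It suffices to approximate the vectors $u$ that Lemma \ref{nilpotent} provides for $\pi|_H$. For such $u$, put
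$$
F(g,t)=\pi(\sigma(t))\,\pi(y(g,t)k(g))u,\qquad g\in G_\C,\ t\in\R^r .
$$
This function is holomorphic in $g$. By \eqref{eq:order} and Lemma \ref{cocycle}, its norm is at most $C\exp(C|t|+Cb(t)^se^{C|g|})$. The arithmetic-geometric mean inequality separates the variables: for some $B>0$,
\begin{equation}\label{eq:F}
\|F(g,t)\|\le W(t)\exp(e^{B|g|}),\qquad W(t)=C\exp\big(C|t|+Cb(t)^{2s}\big).
\end{equation}

If $\g$ is of type $R$ and $M$ satisfies (Pol), then $W(t)\le C\exp(C|t|^m)$ for some integer $m\ge1$, and we take $\varphi$ from Lemma \ref{kernels}$(ii)$ with this $m$. In the other case $W(t)\le C\exp(Ce^{C|t|})$, and we take $\varphi$ from Lemma \ref{kernels}$(iii)$. In both cases \eqref{eq:phi} shows that, for all small $\varepsilon$,
\begin{equation}\label{eq:int}
\int_{\R^r}|\partial^\alpha\phi_\varepsilon(t)|\,W(t)\,dt\le C_\varepsilon^{|\alpha|+1}M_{|\alpha|}.
\end{equation}

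Define $v=\int\phi_\varepsilon(t)\pi(\sigma(t))u\,dt$, which means $v=u$ if $r=0$. Then $v\to u$ as $\varepsilon\to0$. We claim that $v\in E^{\{M\}}$ for each small $\varepsilon$. A translation of the variable $t$ and \eqref{eq:cocycle} give
$$
\pi(g)v=\int_{\R^r}\phi_\varepsilon(t-\tau(g))\,F(g,t)\,dt,\qquad g\in G .
$$
By \eqref{eq:phi} and \eqref{eq:F} we may differentiate under the integral sign, so $v$ is smooth. Let $p\ge2$, insert $g=g(z)$, and apply $\partial_{z_1}\cdots\partial_{z_p}$ at $z=0$ using Leibniz' rule. Since $\tau(g(z))=\sum_iz_i\,d\tau(X_i)$ is linear in $z$, any $j$ of these derivatives turn the first factor into a function bounded by $C^j\max_{|\alpha|=j}|\partial^\alpha\phi_\varepsilon(t)|$. For the second factor we use \eqref{eq:cauchy} with
$$
\delta=\frac{\log p}{Bp}.
$$
If $|g|\le p\delta$, then $\|F(g,t)\|\le e^pW(t)$ by \eqref{eq:F}. In view of \eqref{eq:int} and $M_j\le\mu_p^j$ for $j\le p$, we obtain
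$$
\rho_p(v)\le Ce^p\sum_{j=0}^p\binom pjC^jM_j\,\delta^{j-p}\le Ce^p\Big(C\mu_p+\frac{Bp}{\log p}\Big)^p .
$$
Condition (Pol) holds in both cases, and so $\nu_p(v)=O(\mu_p)$.
\end{proof}

\section{The density theorems}\label{s:density}

We can now prove the results described in the introduction. The group $G$ is again only assumed to be connected.

\begin{theorem}\label{main}
Let $G$ be a connected Lie group and let $M$ be a weight sequence.
\begin{itemize}
\item[$(i)$] The space $\HH^{\{M\}}$ ($\HH^{(M)}$) is dense for every unitary representation $(\pi,\HH)$ of $G$ if and only if $M$ is admissible (strictly admissible) for $\g$.
\item[$(ii)$] The same condition characterizes the density of $E^{\{M\}}$ ($E^{(M)}$) for every Banach representation $(\pi,E)$ of $G$, except when $G$ is non-compact and $\g$ is of type $N_1$. In that case, density holds for every Banach representation if and only if $M$ satisfies \textup{(Ab)} (strictly).
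\end{itemize}
\end{theorem}

\begin{proof}
We start with sufficiency. If $\mu_p'=o(\mu_p)$, then $E^{\{M'\}}\subset E^{(M)}$. So by Lemma \ref{strict} we need only consider the Roumieu case. If $G$ is compact, the $G$-finite vectors are dense and have bounded $\nu_p$. Otherwise we lift the representation to the universal cover. Propositions \ref{suffN} and \ref{suffA} then cover all amenable $\g$, and Nelson's theorem covers the rest.

Admissibility (strict admissibility) is necessary by Proposition \ref{necessity}, applied to the regular representation on $L^2(G)$.

It remains to prove necessity in the exceptional case of $(ii)$, which is in substance the theorem of \cite{DV}. The commutator subgroup of $G$ is now compact, and the quotient by it is a non-compact connected abelian Lie group. Hence $G$ has $\R$ as a quotient and acts by translations on $E=L^1(\R,e^{|x|}dx)$. For a smooth unit vector $u\in E$, the function $f=\widehat u$ satisfies $|f^{(p)}|\le p!\le p^p$ and $|\xi|^p|f(\xi)|\le(C\nu_p(u))^p$. Lemma \ref{bang} with $\alpha_p=p$ and $t_p=e^4C\nu_p(u)$ shows that $\nu_p(u)$ satisfies (Ab).
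\end{proof}

Thus several geometric properties of $G$ can be read off from the regularity of its representations.

\begin{corollary}
Let $G$ be a connected Lie group.
\begin{itemize}
\item[$(i)$] $G$ is amenable if and only if there is a weight sequence $M$ with $\liminf(M_p/p!)^{1/p}=0$ such that $E^{\{M\}}$ is dense in every Banach representation.
\item[$(ii)$] $G$ has polynomial growth if and only if the entire vectors are dense in every Banach representation.
\item[$(iii)$] Let $0<\lambda<1$. The Gevrey space $E^{\{p!^\lambda\}}$ is dense in every Banach representation if and only if $\g$ is of type $N_s$ for some $s\le1/(1-\lambda)$.
\end{itemize}
\end{corollary}

\begin{proof}
This follows from Theorem \ref{main}, Example \ref{example}, and $p!^{1/p}\sim p/e$.
\end{proof}

Next we describe what happens in a given unitary representation, whether or not $M$ is admissible.

\begin{theorem}\label{closure}
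Let $M$ be a weight sequence. There is a smallest ideal $\jj$ of $\g$ such that $M$ is admissible (strictly admissible) for $\g/\jj$. For every unitary representation $(\pi,\HH)$ of $G$, the closure of $\HH^{\{M\}}$ ($\HH^{(M)}$) is the space of vectors fixed by the subgroup $J$ generated by $\exp\jj$.
\end{theorem}

\begin{proof}
We treat the Roumieu case, as the same argument applies in the Beurling case. We may assume that $G$ is simply connected. For a unitary representation $\pi$, let $\HH_M$ be the closure of $\HH^{\{M\}}$, and let $\jj(\pi)$ be the kernel of the derived representation on $\HH_M$. Choose $\pi_0$ such that $\jj=\jj(\pi_0)$ has minimal dimension. Since $\jj(\pi\oplus\pi_0)=\jj(\pi)\cap\jj$, we have $\jj\subset\jj(\pi)$ for all $\pi$.

Proposition \ref{necessity}, applied to the representation of $G/J$ on the space $\HH_M$ of $\pi_0$, shows that $M$ is admissible for $\g/\jj$. Suppose that $M$ is admissible for $\g/\mathfrak i$, and let $I$ be the connected subgroup that corresponds to the ideal $\mathfrak i$. By Theorem \ref{main}, the representation on $L^2(G/I)$ has $\jj(\pi)=\mathfrak i$. Hence $\jj\subset\mathfrak i$.

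For any $\pi$, the inclusion $\jj\subset\jj(\pi)$ says that $\HH_M$ consists of $J$-fixed vectors. Conversely, the $J$-fixed vectors carry a unitary representation of $G/J$, so they lie in $\HH_M$ by Theorem \ref{main}.
\end{proof}

For instance, if $G$ is solvable and $M_p=p!^\lambda$ with $0<\lambda<1$, then in the Roumieu case $\jj$ is the term $\g^{s+1}$ of the lower central series, where $s=\lfloor1/(1-\lambda)\rfloor$. In the regular representation of a simply connected group, non-triviality already implies density:

\begin{corollary}
Let $G$ be simply connected. Then $L^2(G)^{\{M\}}$ ($L^2(G)^{(M)}$) is non-trivial if and only if $M$ is admissible (strictly admissible) for $\g$.
\end{corollary}

\begin{proof}
Only necessity needs proof. If $L^2(G)$ has a non-zero $J$-fixed vector, then the closed subgroup $J$ is compact. Being simply connected, $J$ is semisimple, and so $\g\cong\jj\oplus\g/\jj$. Adding a compact semisimple summand does not change the class of a Lie algebra. Hence $M$ is (strictly) admissible for $\g$.
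\end{proof}

\section{Spaces of analytic functions of rapid decay on Lie groups}\label{s:decay}

As an application, we extend the non-triviality theorem of \cite{DV} from $\R$ to all connected Lie groups. In this section $|g|=|g|_G$, and elements of $\g$ act on functions as left-invariant vector fields. Let $\omega:[0,\infty)\to[0,\infty)$ be non-decreasing with $\omega(t)\ge t$. We define $\mathcal A_{\{\omega\}}(G)$ ($\mathcal U_{(\omega)}(G)$) as the space of all $f\in C^\infty(G)$ such that, for some (for all) $h,\lambda>0$,
$$
|X_1\cdots X_pf(g)|\le C_{h,\lambda}\,h^pp!\,e^{-\omega(\lambda|g|)},\qquad g\in G,\ p\ge0,\ |X_i|\le1 .
$$
For compact $G$ both spaces contain the constants. For $G=\R$ they are the spaces of \cite{DV}, by Cauchy's inequalities and Taylor's formula. In that case they are non-trivial if and only if $\omega(t)=O(e^{at})$ for some (for all) $a>0$ \cite[Prop.\ 4.3 and Thm.\ 5.9]{DV}.

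We transfer these functions to $G$ by means of a regularized distance. An analytic regularization by the heat kernel was used in \cite{GKL}. Theorem \ref{main} provides an entire one when $G$ has polynomial growth.

\begin{theorem}\label{decay}
Let $G$ be a non-compact connected Lie group.
\begin{itemize}
\item[$(i)$] $\mathcal A_{\{\omega\}}(G)$ is non-trivial if and only if $\omega(t)=O(e^{at})$ for some $a>0$.
\item[$(ii)$] $\mathcal U_{(\omega)}(G)$ is non-trivial if and only if $G$ has polynomial growth and $\omega(t)=O(e^{at})$ for all $a>0$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $G$ act by left translations on $E=L^1(G,(1+|x|)dx)$, where $dx$ is a left Haar measure. By Theorem \ref{main} there is a real-valued $\psi$ with $\int\psi=1$ that lies in $E^{\{p!\}}$ in case $(i)$ and in $E^{(p!)}$ in case $(ii)$. Put $d(g)=\int\psi(x)|gx|\,dx$. Then
$$
d(gg')=|g|+\int_G(\pi(g')\psi)(x)\,(|gx|-|g|)\,dx,\qquad g,g'\in G .
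$$
Since $\big||gx|-|g|\big|\le|x|$, the function $d$ is smooth, $d(g)-|g|$ is bounded, and $|X_1\cdots X_pd|\le\rho_p(\psi)$ for $p\ge1$ and $|X_i|\le1$.

Let $\varphi$ be a non-zero element of $\mathcal A_{\{\omega\}}(\R)$ ($\mathcal U_{(\omega)}(\R)$), and set $f=\varphi\circ d$. Then $f\neq0$, because $\varphi$ is analytic and $d(G)$ contains a half-line. Suppose that $\rho_j(\psi)\le C_1h_1^jj!$ and $|\varphi^{(j)}(t)|\le C_2h_2^jj!\,e^{-\omega(2\lambda|t|)}$ for all $j$. The chain rule expresses $X_1\cdots X_pf$ as a sum over the partitions of $\{1,\dots,p\}$. The sum of $j!\prod_B|B|!$ over the partitions into $j$ blocks $B$ equals $p!\binom{p-1}{j-1}$. Hence
$$
|X_1\cdots X_pf(g)|\le C_2\,h_1^p(1+C_1h_2)^p\,p!\,e^{-\omega(2\lambda|d(g)|)} .
$$
Also $2|d(g)|\ge|g|$ outside a compact set. This proves sufficiency in $(i)$. In $(ii)$ we may choose $h_1$ and $\lambda$ freely and then take $h_2=1/C_1$, so $f\in\mathcal U_{(\omega)}(G)$.

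\emph{Necessity of the bound on $\omega$.} Let $0\neq f\in\mathcal A_{\{\omega\}}(G)$. For $g\in G$ and $|X|\le1$, the functions $t\mapsto f(ge^{tX})$ extend analytically to a fixed strip. After multiplying $f$ by a constant, they are all bounded by $1$ there. Write $B_r=\{|g|\le r\}$, and fix $0<r<1$ with $B_{2r}\subset\exp\{|X|\le1\}$. The two constants theorem in the strip, slit along $[-r,r]$, gives $0<\theta<1$ such that
$$
\sup_{gB_{2r}}|f|\le\Big(\sup_{gB_r}|f|\Big)^\theta,\qquad g\in G .
$$
In particular $f$ does not vanish identically on $B_r$. Take $g$ with $|g|=nr$, and apply the inequality $n$ times along a shortest path from $e$ to $g$. This yields
$$
0<\sup_{B_r}|f|\le\big(Ce^{-\omega(\lambda(n-1)r)}\big)^{\theta^n}.
$$
Thus $\omega(t)=O(e^{at})$ with $a=\log(1/\theta)/(\lambda r)$. If $f\in\mathcal U_{(\omega)}(G)$, we can let $\lambda\to\infty$ while keeping $\theta$ and $r$ fixed.

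\emph{Necessity of polynomial growth.} Suppose that $\g$ is not of type $R$, and let $f\in\mathcal U_{(\omega)}(G)$. Let $G$ act by right translations on $\HH=L^2(G)$, formed with a right Haar measure. Since $\omega(t)\ge t$ and the volume of balls grows at most exponentially, $f\in\HH^{(p!)}$. The sequence $p!$ does not satisfy (Am) strictly. Therefore $Y_1f=Y_2f=0$, where $X,Y_1,Y_2$ are as in Lemma \ref{dilation}. So $f$ is right-invariant under the closure $A$ of $\exp(\R Y_1+\R Y_2)$.

If $A$ were compact, it would be a torus normalized by the connected group $\exp(\R X)$, and hence centralized by it. This contradicts $[X,Z]=\lambda Z\ne0$. Thus $A$ is not compact. As $f$ vanishes at infinity, we conclude that $f=0$.
\end{proof}

\end{document}
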